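\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}
\setlist[enumerate,2]{label=\textnormal{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the classification of group gradings on incidence algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be an indecomposable commutative ring, $P$ a finite poset and $G$ any group. Hindi and Sch\"utzer have classified the $G$-gradings of the incidence algebra $I(P,R)$ in terms of a poset of idempotents, finite abelian subgroups of $G$, characters of double coset stabilizers and structure constants. We give a short, self-contained proof of their theorem in its full generality. Both the corner algebras and the off-diagonal blocks are read off from the homogeneous components of eigenvectors, and a single conjugacy lemma settles the isomorphism and realization problems. The proof needs no theory of separable algebras or of roots of unity, and no general classification of graded bimodules.
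\end{abstract}

\section{Introduction}\label{sec:intro}

Since the work of Rota \cite{Rota}, incidence algebras have been studied both as a combinatorial tool and as a generalization of the upper triangular matrices. Over a field, every group grading on the upper triangular matrices is isomorphic to one in which the matrix units are homogeneous \cite{VZ}, but this fails for incidence algebras \cite{MS}. Santulo, Souza and Yasumura \cite{SSY} showed, over a field and under a hypothesis on the characteristic or on the group, that a graded incidence algebra is block triangular with group algebras on the diagonal. Dos Santos and Yasumura \cite{DSY} studied the products of the blocks for abelian groups. Hindi and Sch\"utzer \cite{HS} then classified the gradings for every finite poset, every indecomposable commutative ring and every group.

Our aim is a short proof of this last classification, with the same hypotheses and the same invariant. The result is Theorem~\ref{thm:main}, which comprises \cite[Theorem~9.6 and Proposition~9.7]{HS}. The explicit forms of the equivalence relation and of the realizability condition \cite[Lemma~9.4 and Proposition~9.9]{HS} are recovered in Theorem~\ref{thm:iso} and Proposition~\ref{prop:constants}. We assume only elementary facts about rings and modules.

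The statements and definitions below are those of \cite{HS}, and so is the outline, which the invariant dictates: corners, then blocks, then products. The proof is simpler in three places.

\emph{Corners.} In \cite{HS} a corner is built from an extremal point of the poset. It is shown to be split by determining when an incidence algebra is a group algebra. We start from a primitive idempotent and prove a recognition lemma for group algebras (Lemma~\ref{lem:recognition}). It shows that the matrix unit at any minimal point of the corner is central, so the corner is diagonal. This replaces Sections~3 and~4 of \cite{HS}.

\emph{Blocks.} Both \cite{HS} and the later treatment \cite{HS2} first prove that subgroups and quotients of split groups are split, using roots of unity or separability. They then classify all graded bimodules, compute their Peirce components, and specialize. We reverse the order. An explicit pair of inverse maps describes the Peirce components (Lemma~\ref{lem:reciprocity}), and the structure of the blocks follows at once. The stabilizers never have to be shown to be split.

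\emph{Isomorphisms.} We compare idempotents only after the structure is known. The component of degree $1$ is then a product of copies of $R$ modulo a nilpotent ideal, so the lemma that diagonalizes idempotents also gives their uniqueness. Minimum supports and the normal form of graded isomorphisms \cite[Sections~5 and~8]{HS} are not needed.

Section~\ref{sec:prelim} contains two elementary lemmas. The corners are treated in Section~\ref{sec:corners} and the blocks in Section~\ref{sec:blocks}. Section~\ref{sec:iso} defines the invariant and describes the graded isomorphisms, and Section~\ref{sec:class} completes the classification. We do not revisit the results of \cite{HS} that lie outside the classification, such as the finiteness theorem over algebraically closed fields of characteristic zero.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a group and $R$ is a nonzero commutative ring which is \emph{indecomposable}, meaning that its only idempotents are $0$ and $1$. Thus a free $R$-module of rank one is not a direct sum of two nonzero submodules. Algebras are associative unital $R$-algebras, and posets are finite and nonempty. The \emph{incidence algebra} $I(P,R)$ has the basis $e_{xy}$ ($x\le y$ in $P$), with $e_{xy}e_{yz}=e_{xz}$ and all other products zero. We write $a(x,y)$ for the coefficient of $e_{xy}$ in $a$.

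A \emph{grading} on an algebra $A$ is a decomposition $A=\bigoplus_{g\in G}A^g$ into $R$-submodules with $A^gA^h\subseteq A^{gh}$. Graded bimodules are defined likewise, graded maps preserve degrees, and $v^g$ denotes the component of degree $g$ of $v$. The identity and all homogeneous idempotents lie in $A^1$.

A \emph{complete set} in an algebra $B$ is a finite family of nonzero orthogonal idempotents with sum $1$. We call it a \emph{frame} if its image in $B/N$ is an $R$-basis for some nilpotent ideal $N$. For example, the $e_{xx}$ form a frame of $I(P,R)$.

\begin{lemma}\label{lem:frame}
Let $(e_i)_{i\in I}$ be a frame of $B$ and $(f_j)_{j\in J}$ a complete set. There are a unit $u\in B$ and a partition of $I$ into nonempty sets $I_j$ such that $uf_ju^{-1}=\sum_{i\in I_j}e_i$ for all $j$. In particular $|J|\le|I|$, and any two frames of $B$ are conjugate up to reindexing.
\end{lemma}

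\begin{proof}
The idempotents of $B/N\cong R^I$ have coordinates $0$ and $1$. Hence $f_j$ is congruent modulo $N$ to $d_j=\sum_{i\in I_j}e_i$, where the $I_j$ are disjoint and cover $I$. They are nonempty because $N$ contains no nonzero idempotent. The element $u=\sum_jd_jf_j$ is congruent to $1$, so it is a unit, and $uf_j=d_jf_j=d_ju$. If $(f_j)$ is also a frame, then $|I|=|J|$ by symmetry, and each $I_j$ is a singleton.
\end{proof}

For a finite group $Q$ put $\wh Q=\operatorname{Hom}(Q,R^\times)$, and identify it with the set of algebra maps $RQ\to R$. We call $Q$ \emph{split} if $RQ\cong R^{|Q|}$ as algebras. Split groups are abelian, and a direct product of two of them is split. An algebra map $R^n\to R$ sends exactly one coordinate idempotent to $1$ and the others to $0$, so it is a coordinate projection. For split $Q$, therefore, the primitive idempotents of $RQ$ form a basis $(\be_\xi)_{\xi\in\wh Q}$, and $a=\sum_\xi\xi(a)\be_\xi$ for all $a\in RQ$. Every $RQ$-module $M$ is then the direct sum of its eigenspaces
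\[
\be_\xi M=\{v\in M\mid qv=\xi(q)v\text{ for all }q\in Q\}.
\]
The next lemma is all the further character theory that we use.

\begin{lemma}\label{lem:characters}
Let $Q$ be split, $S\le Q$ and $\lambda\in\wh S$. Then $|Q|\in R^\times$, and the element $p_\lambda=|S|^{-1}\sum_{s\in S}\lambda(s)^{-1}s$ is the sum of the $\be_\xi$ with $\xi|_S=\lambda$. In particular $\lambda$ extends to $Q$, and
\begin{equation}\label{eq:fourier}
\be_\xi=|Q|^{-1}\sum_{q\in Q}\xi(q)^{-1}q\qquad(\xi\in\wh Q).
\end{equation}
\end{lemma}

\begin{proof}
The idempotent of the trivial character is fixed by $Q$, so it equals $r\sum_qq$ with $r\in R$. Applying that character gives $r|Q|=1$, so $|Q|$ and its divisors are units. Now $sp_\lambda=\lambda(s)p_\lambda$ for $s\in S$. Hence $p_\lambda$ is idempotent and $\xi(p_\lambda)\in\{0,1\}$. If $\xi|_S=\lambda$, then $\xi(p_\lambda)=1$. Conversely, $\xi(p_\lambda)=1$ gives $\xi(s)=\xi(sp_\lambda)=\lambda(s)$. Some $\xi$ extends $\lambda$ because $p_\lambda\ne0$, and \eqref{eq:fourier} is the case $S=Q$.
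\end{proof}

\section{Primitive idempotents and the Peirce decomposition}\label{sec:corners}

Let $A=I(P,R)$ be graded by $G$. A \emph{$\star$-set} is a complete set of primitive idempotents of the algebra $A^1$. By Lemma~\ref{lem:frame}, a complete set in $A$ has at most $|P|$ members. So $A^1$ has a complete set of largest size, and this is a $\star$-set. In this section we describe the resulting graded decomposition $A=\bigoplus_{e,f}eAf$.

\begin{theorem}\label{thm:peirce}
Let $\E$ be a $\star$-set of $A$.
\begin{enumerate}
\item For each $e\in\E$ there is a split subgroup $H_e\le G$ such that $eAe\cong RH_e$ as graded algebras, where $h\in H_e$ has degree $h$.
\item Under any such identifications, $\be_\chi A\be_\rho$ is zero or free of rank one for all $e,f\in\E$, $\chi\in\wh H_e$ and $\rho\in\wh H_f$.
\item The relation $e\preccurlyeq f$ defined by $eAf\ne0$ is a partial order on $\E$.
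\end{enumerate}
\end{theorem}

The proof rests on the following lemma, in which no poset appears.

\begin{lemma}\label{lem:recognition}
Let $B$ be a graded algebra whose only nonzero homogeneous idempotent is $1$. Suppose that an algebra map $\eps\colon B\to R$ and an element $t\in B$ satisfy
\[
\eps(t)=1,\qquad at=\eps(a)t\quad(a\in B).
\]
Then $B$ is graded isomorphic to $RH$ for a finite subgroup $H\le G$, and $t$ is central.
\end{lemma}

\begin{proof}
Put $c_h=\eps(t^h)$, so that $\sum_hc_h=1$. Taking components of degree $h$ in $at=\eps(a)t$ gives
\begin{equation}\label{eq:integral}
a\,t^1=\eps(a)\,t^h\qquad(a\in B^h).
\end{equation}
Setting $a=t^h$ and applying $\eps$, we get $c_hc_1=c_h^2$. A maximal ideal containing $c_1$ would thus contain every $c_h$, and hence $1$. So $c_1$ is a unit. Put $u_h=c_1^{-1}t^h$. By \eqref{eq:integral} with $a=t^1$, the homogeneous element $u_1$ is idempotent. As $\eps(u_1)=1$, the hypothesis forces $u_1=1$, and \eqref{eq:integral} becomes
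\begin{equation}\label{eq:line}
a=\eps(a)\,u_h\qquad(a\in B^h).
\end{equation}
Setting $a=u_h$ shows that $\eps(u_h)$ is idempotent. If it is $0$, then $u_h=0$ and $B^h=0$. If it is $1$, then $u_h$ is a basis of $B^h$.

The set $H=\{h\mid\eps(u_h)=1\}$ contains $1$, and it is finite because $t$ has finitely many nonzero components. For $h,k\in H$ we have $\eps(u_hu_k)=1$, so $u_hu_k=u_{hk}$ by \eqref{eq:line}, and $hk\in H$. Therefore $H$ is a subgroup and $h\mapsto u_h$ is a graded isomorphism $RH\to B$. Finally $t=c_1\sum_{h\in H}u_h$ is central.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peirce}]
By Lemma~\ref{lem:frame}, after transporting $\E$ and the grading along an inner automorphism, we may assume that $e=\sum_{x\in P_e}e_{xx}$ for a partition $(P_e)_{e\in\E}$ of $P$. Then $eAe=I(P_e,R)$, and by primitivity its only nonzero homogeneous idempotent is $e$.

Let $x$ be any minimal element of $P_e$. Lemma~\ref{lem:recognition} applies to $eAe$ with $t=e_{xx}$ and $\eps(a)=a(x,x)$. So $eAe\cong RH_e$, where $H_e=\{h\mid eA^he\neq0\}$, and $e_{xx}$ is central in $eAe$. A relation $x<y$ in $P_e$ would give $e_{xy}=e_{xx}e_{xy}=e_{xy}e_{xx}=0$. Thus every minimal element of $P_e$ is maximal, and $P_e$ is an antichain. Hence $RH_e\cong R^{P_e}$, which proves (i). The $\be_\chi$ ($\chi\in\wh H_e$) are the primitive idempotents of $eAe$, so they are the $e_{xx}$ ($x\in P_e$). This proves (ii).

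For (iii), let $m\in eAf$ be nonzero and homogeneous of degree $g$, and let $x\in P_e$. By \eqref{eq:fourier} we have $e_{xx}^1=|H_e|^{-1}e$, so $(e_{xx}m)^g=|H_e|^{-1}m\ne0$. Consequently, $e\preccurlyeq f$ if and only if for every $x\in P_e$ there is $y\in P_f$ with $x\le y$. This relation is reflexive and transitive. If $e\preccurlyeq f\preccurlyeq e$, we find $x\le y\le x'$ with $x,x'\in P_e$ and $y\in P_f$. Since $P_e$ is an antichain, $x=y$, and so $e=f$.
\end{proof}

\section{Graded structure of the off-diagonal blocks}\label{sec:blocks}

Let $H$ and $K$ be split subgroups of $G$ and put $Q=H\times K$, so that $\wh Q=\wh H\times\wh K$. An $(RH,RK)$-bimodule $M$ is an $RQ$-module through $(h,k)m=hmk$, and $\be_\xi M=\be_\chi M\be_\rho$ for $\xi=(\chi,\rho)$. We call $M$ \emph{multiplicity-free} if each $\be_\xi M$ is zero or free of rank one. The blocks $eAf$ have this property by Theorem~\ref{thm:peirce}(ii).

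The group $Q$ also acts on $G$, by $(h,k)\cdot g=hgk$. Each orbit is a double coset $C$, and its points share one stabilizer $S_C$ because $Q$ is abelian. For each pair $(H,K)$ we fix representatives $g_C\in C$.

\begin{definition}\label{def:type}
A \emph{type} is a pair $\theta=(C,\lambda)$ with $C\in H\backslash G/K$ and $\lambda\in\wh S_C$. Put $E_\theta=\{\xi\in\wh Q\mid\xi|_{S_C}=\lambda\}$. Types are \emph{strongly distinct} if their sets $E_\theta$ are pairwise disjoint. The \emph{atomic bimodule} of type $\theta$ is
\[
\At_\theta=RQ\otimes_{RS_C}R_\lambda,\qquad m_\theta=1\otimes1,\qquad\deg(qm_\theta)=q\cdot g_C,
\]
where $R_\lambda$ is $R$ with $S_C$ acting through $\lambda$. For a graded bimodule $M$ put
\[
W_\theta(M)=\{m\in M^{g_C}\mid sm=\lambda(s)m\text{ for all }s\in S_C\}.
\]
\end{definition}

Each $m\in W_\theta(M)$ is the image of $m_\theta$ under a unique graded bimodule map $\At_\theta\to M$. As $q$ runs over a transversal of $Q/S_C$, the $qm_\theta$ form a basis of $\At_\theta$ and the $qp_\lambda$ form a basis of $RQp_\lambda$. So $m_\theta\mapsto p_\lambda$ is an isomorphism of $RQ$-modules $\At_\theta\to RQp_\lambda$. By Lemma~\ref{lem:characters}, the set $E_\theta$ is nonempty and
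\begin{equation}\label{eq:basis}
(\be_\xi m_\theta)_{\xi\in E_\theta}\text{ is a basis of }\At_\theta,\qquad\be_\xi m_\theta=0\text{ for }\xi\notin E_\theta.
\end{equation}

\begin{theorem}\label{thm:blocks}
For a graded bimodule $M$ let $\Theta(M)=\{\theta\mid W_\theta(M)\ne0\}$.
\begin{enumerate}
\item If $M$ is multiplicity-free, then $\Theta(M)$ is a finite set of strongly distinct types. The modules $W_\theta(M)$, $\theta\in\Theta(M)$, are free of rank one, and any choice of their generators gives a graded isomorphism $\bigoplus_{\theta\in\Theta(M)}\At_\theta\to M$.
\item If $\Theta$ is a set of strongly distinct types, then $M=\bigoplus_{\theta\in\Theta}\At_\theta$ is multiplicity-free, $\Theta(M)=\Theta$, and $W_\theta(M)=Rm_\theta$ for $\theta\in\Theta$.
\end{enumerate}
\end{theorem}

As with the corners, the key step is to take homogeneous components of an eigenvector.

\begin{lemma}\label{lem:reciprocity}
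For every graded bimodule $M$ and every $\xi\in\wh Q$, multiplication by $\be_\xi$ is an isomorphism of $R$-modules
\[
\bigoplus_{\theta\,:\,\xi\in E_\theta}W_\theta(M)\longrightarrow\be_\xi M.
\]
\end{lemma}

\begin{proof}
The sum has one term for each double coset $C$, namely that of $\theta=(C,\xi|_{S_C})$. Since $M$ is the direct sum of the sub-bimodules $\bigoplus_{g\in C}M^g$, we may assume that it is one of them. Write $g=g_C$, and note that $|C|=[Q:S_C]$ is a unit.

If $v\in\be_\xi M$, then taking components in $qv=\xi(q)v$ gives $qv^g=\xi(q)v^{q\cdot g}$. In particular $v^g\in W_\theta(M)$. For such $v$, and for $m\in W_\theta(M)$, formula \eqref{eq:fourier} yields
\[
\be_\xi v^g=\frac1{|Q|}\sum_{q\in Q}v^{q\cdot g}=\frac v{|C|},\qquad
(\be_\xi m)^g=\frac1{|Q|}\sum_{s\in S_C}\xi(s)^{-1}sm=\frac m{|C|}.
\]
So $v\mapsto|C|\,v^g$ is the inverse map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
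(i) Since $R$ is indecomposable, the sum in Lemma~\ref{lem:reciprocity} has exactly one nonzero term if $\be_\xi M\ne0$, and none otherwise. Hence the nonempty sets $E_\theta$, $\theta\in\Theta(M)$, partition the finite set $\{\xi\mid\be_\xi M\ne0\}$. Moreover, for $\theta\in\Theta(M)$ and $\xi\in E_\theta$, the map $\be_\xi\colon W_\theta(M)\to\be_\xi M$ is bijective. Thus $W_\theta(M)$ is free of rank one, and if $n_\theta$ generates it, then $\be_\xi n_\theta$ is a basis of $\be_\xi M$. By \eqref{eq:basis}, the graded map given by $m_\theta\mapsto n_\theta$ takes a basis of $\bigoplus_\theta\At_\theta$ to a basis of $M$.

(ii) By \eqref{eq:basis}, $M$ is multiplicity-free and the $E_\theta$, $\theta\in\Theta$, cover $\{\xi\mid\be_\xi M\ne0\}$. Clearly $\Theta\subseteq\Theta(M)$, so the partition found in (i) forces equality. For $\xi\in E_\theta$ the element $\be_\xi m_\theta$ generates $\be_\xi M$, so $m_\theta$ generates $W_\theta(M)$.
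\end{proof}

\section{Incidence data and graded isomorphisms}\label{sec:iso}

We now assemble the corners and the blocks into the invariant of \cite{HS}.

\begin{definition}\label{def:datum}
A \emph{$G$-graded incidence datum} $\D=(\E,\preccurlyeq,H,\Theta,\mu)$ is given by
\begin{enumerate}
\item a finite poset $(\E,\preccurlyeq)$ and split subgroups $H_e\le G$ ($e\in\E$);
\item for $e\prec f$, a nonempty finite set $\Theta_{ef}$ of strongly distinct types for $(H_e,H_f)$, with associated bimodule $M_{ef}=\bigoplus_{\theta\in\Theta_{ef}}\At_\theta$;
\item for $e\prec f\prec d$, a graded bimodule map $\mu_{efd}\colon M_{ef}\otimes_{RH_f}M_{fd}\to M_{ed}$.
\end{enumerate}
The group algebra products, the bimodule actions and the maps $\mu_{efd}$ define a multiplication on
\[
A(\D)=\bigoplus_{e\in\E}RH_e\ \oplus\ \bigoplus_{e\prec f}M_{ef},
\]
all other products of summands being zero. This multiplication is required to be associative. An \emph{equivalence} from $\D$ to $\D'$ is a graded algebra isomorphism $A(\D)\to A(\D')$ which maps each $RH_e$ onto $RH'_{\sigma(e)}$, for some bijection $\sigma\colon\E\to\E'$.
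\end{definition}

We write $1_e$ for the identity of $RH_e$, and we regard the sets $\Theta_{ef}$ of different pairs $(e,f)$ as disjoint. Note that $N=\bigoplus_{e\prec f}M_{ef}$ is a nilpotent graded ideal of $A(\D)$.

\begin{definition}\label{def:DA}
Let $A=I(P,R)$ be graded. Choose a $\star$-set $\E$, ordered as in Theorem~\ref{thm:peirce}, and graded isomorphisms $eAe\cong RH_e$. For $e\prec f$ put $\Theta_{ef}=\Theta(eAf)$ and choose generators of the nonzero modules $W_\theta(eAf)$. By Theorem~\ref{thm:blocks}(i) these identify $eAf$ with $M_{ef}$, and the product of $A$ then supplies the maps $\mu_{efd}$. The result is the \emph{datum of the grading}, denoted $\D(A)$.
\end{definition}

Whatever choices are made, the decomposition $A=\bigoplus_{e\preccurlyeq f}eAf$ gives
\begin{equation}\label{eq:model}
A\cong A(\D(A))\quad\text{as graded algebras.}
\end{equation}
The next theorem holds for all data, whether or not they come from incidence algebras.

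\begin{theorem}\label{thm:iso}
Let $\D$ and $\D'$ be data.
\begin{enumerate}
\item Every graded isomorphism $A(\D)\to A(\D')$ is an equivalence followed by conjugation by a unit of degree $1$.
\item The equivalences are exactly the $R$-linear maps $\psi$ of the form
\begin{align*}
\psi(h)&=\alpha_e(h)\,h\in RH'_{\sigma(e)}&&(h\in H_e),\\
\psi(hm_\theta k)&=s_\theta\,\alpha_e(h)\alpha_f(k)\,hm_{\theta^\alpha}k&&(h\in H_e,\ k\in H_f,\ \theta\in\Theta_{ef})
\end{align*}
that satisfy $\psi\circ\mu_{efd}=\mu'_{\sigma(e)\sigma(f)\sigma(d)}\circ(\psi\otimes\psi)$ for all $e\prec f\prec d$. Here $\sigma\colon\E\to\E'$ is an isomorphism of posets with $H'_{\sigma(e)}=H_e$, the $s_\theta$ are units of $R$, and the $\alpha_e\in\wh H_e$ are such that
\[
\theta=(C,\lambda)\longmapsto\theta^\alpha=\bigl(C,\ \lambda\cdot(\alpha_e,\alpha_f)^{-1}|_{S_C}\bigr)
\]
maps $\Theta_{ef}$ onto $\Theta'_{\sigma(e)\sigma(f)}$ for all $e\prec f$.
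\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $A(\D)^1=\bigoplus_eR1_e\oplus N^1$, the $1_e$ form a frame of $A(\D)^1$, and likewise for $\D'$. If $\varphi$ is a graded isomorphism, then $(\varphi(1_e))_{e\in\E}$ and $(1_{e'})_{e'\in\E'}$ are two frames of $A(\D')^1$. Lemma~\ref{lem:frame} gives a unit $u$ of that algebra and a bijection $\sigma$ with $u\varphi(1_e)u^{-1}=1_{\sigma(e)}$. As $RH_e=1_eA(\D)1_e$, the map $a\mapsto u\varphi(a)u^{-1}$ is an equivalence.

(ii) An equivalence $\psi$ maps $1_eA(\D)1_f$ onto $1_{\sigma(e)}A(\D')1_{\sigma(f)}$, so $\sigma$ is an isomorphism of posets. Comparing degrees in the corners gives $H'_{\sigma(e)}=H_e$ and $\psi(h)=\alpha_e(h)h$, where $\alpha_e$ is a character because $\psi$ is an algebra map. For $m\in M_{ef}$ we then have $\psi(hmk)=\alpha_e(h)\alpha_f(k)\,h\psi(m)k$. So $\psi$ maps $W_\theta(M_{ef})$ onto $W_{\theta^\alpha}(M'_{\sigma(e)\sigma(f)})$ for every type $\theta$. By Theorem~\ref{thm:blocks}(ii), $\theta\mapsto\theta^\alpha$ maps $\Theta_{ef}$ onto $\Theta'_{\sigma(e)\sigma(f)}$, and $\psi(m_\theta)=s_\theta m_{\theta^\alpha}$ with $s_\theta$ a unit. Compatibility with the maps $\mu$ follows from multiplicativity.

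Conversely, the formulas respect the relations $sm_\theta=\lambda(s)m_\theta$ ($s\in S_C$), by the definition of $\theta^\alpha$. They take a homogeneous basis to a homogeneous basis with the same degrees, and they preserve all products with a factor in a corner. The remaining products are either zero on both sides or covered by the condition on $\mu$.
\end{proof}

\section{The classification}\label{sec:class}

To state the theorem we need the condition that singles out the data of incidence algebras. Let $\D$ be a datum and $P(\D)=\coprod_{e\in\E}\wh H_e$. For $\chi\in\wh H_e$ and $\rho\in\wh H_f$, write $\chi<\rho$ if $e\prec f$ and $(\chi,\rho)\in E_\theta$ for some $\theta\in\Theta_{ef}$. This $\theta$ is unique, and we put
\[
w_{\chi\rho}=\be_\chi m_\theta\be_\rho,\qquad w_{\chi\chi}=\be_\chi.
\]
By \eqref{eq:basis} these elements form a basis of $A(\D)$, and $\be_\chi A(\D)\be_\rho$ is $Rw_{\chi\rho}$ if $\chi\le\rho$ and zero otherwise. When $\chi<\rho<\tau$ and $\chi<\tau$, define $c(\chi,\rho,\tau)\in R$ by
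\[
w_{\chi\rho}w_{\rho\tau}=c(\chi,\rho,\tau)\,w_{\chi\tau}.
\]
We say that $\D$ satisfies the \emph{incidence condition} if $<$ is transitive and $c$ is a coboundary with values in $R^\times$, that is, if there are units $a_{\chi\rho}$ ($\chi<\rho$) with
\begin{equation}\label{eq:coboundary}
c(\chi,\rho,\tau)=a_{\chi\rho}\,a_{\rho\tau}\,a_{\chi\tau}^{-1}\qquad(\chi<\rho<\tau).
\end{equation}
Rescaling the $w_{\chi\rho}$ ($\chi<\rho$) by units does not affect this condition.

\begin{theorem}[Hindi--Sch\"utzer]\label{thm:main}
Let $R$ be an indecomposable commutative ring and $G$ a group.
\begin{enumerate}
\item Two $G$-graded incidence algebras $A$ and $B$ of finite posets over $R$ are graded isomorphic if and only if $\D(A)$ and $\D(B)$ are equivalent. In particular, the class of $\D(A)$ is independent of all choices.
\item The following conditions on a datum $\D$ are equivalent:
\begin{enumerate}
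\item $A(\D)\cong I(P,R)$ as $R$-algebras, for some finite poset $P$;
\item $\D$ is equivalent to the datum of a grading on some $I(P,R)$;
\item $\D$ satisfies the incidence condition.
\end{enumerate}
In that case $P(\D)$ is a poset isomorphic to $P$.
\end{enumerate}
Hence $A\mapsto\D(A)$ is a bijection from the graded isomorphism classes of $G$-graded incidence algebras of finite posets over $R$ onto the equivalence classes of data satisfying the incidence condition.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:iso}(i), two data are equivalent if and only if their algebras are graded isomorphic. Together with \eqref{eq:model}, this proves (i) and (b)$\Rightarrow$(a). It also proves (a)$\Rightarrow$(b), once the grading of $A(\D)$ is transported to $I(P,R)$.

(c)$\Rightarrow$(a). The relation $\le$ is transitive by hypothesis and antisymmetric because $\preccurlyeq$ is. Put $a_{\chi\chi}=1$. By \eqref{eq:coboundary}, the linear bijection $I(P(\D),R)\to A(\D)$ given by $e_{\chi\rho}\mapsto a_{\chi\rho}^{-1}w_{\chi\rho}$ is multiplicative.

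(a)$\Rightarrow$(c). Let $\varphi\colon I(P,R)\to A(\D)$ be an isomorphism. Both $(\varphi(e_{xx}))_{x\in P}$ and $(\be_\chi)_{\chi\in P(\D)}$ are frames of $A(\D)$. By Lemma~\ref{lem:frame} we may compose $\varphi$ with an inner automorphism, and identify the sets $P$ and $P(\D)$, so that $\varphi(e_{\chi\chi})=\be_\chi$. Then $\varphi$ maps $e_{\chi\chi}I(P,R)e_{\rho\rho}$ onto $\be_\chi A(\D)\be_\rho$. So the relation $\le$ of $P(\D)$ is the order of $P$, and $\varphi(e_{\chi\rho})=a_{\chi\rho}^{-1}w_{\chi\rho}$ for some units $a_{\chi\rho}$. Applying $\varphi$ to $e_{\chi\rho}e_{\rho\tau}=e_{\chi\tau}$ gives \eqref{eq:coboundary}.
\end{proof}

The classification is now proved. We close by expressing the maps $\mu$ and the function $c$ through structure constants, as in \cite[Corollary~9.2 and Proposition~9.9]{HS}, but without decomposing the tensor product of two atomic bimodules.

Fix $e\prec f\prec d$ with groups $H,K,L$, and types $\theta=(C,\lambda)\in\Theta_{ef}$ and $\theta'=(C',\lambda')\in\Theta_{fd}$. For $k\in K$, the element $z_k=m_\theta\otimes km_{\theta'}$ has degree $t_k=g_Ckg_{C'}$. Choose $q_k\in H\times L$ with $q_k\cdot g_{Ht_kL}=t_k$. The elements $q_km_{\theta''}$, for $\theta''=(C'',\lambda'')\in\Theta_{ed}$ with $C''=Ht_kL$, form a basis of $M_{ed}^{t_k}$. The \emph{structure constants} are defined by
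\begin{equation}\label{eq:constants}
\mu_{efd}(z_k)=\sum_{\theta''\in\Theta_{ed}}c_k(\theta,\theta';\theta'')\,q_km_{\theta''},
\end{equation}
with $c_k(\theta,\theta';\theta'')=0$ unless $C''=Ht_kL$. Let $K_1$ and $K_2$ be the projections of $S_C$ and $S_{C'}$ to $K$. Call $\theta''$ \emph{admissible for $k$} if $C''=Ht_kL$ and $\lambda''(h,l)=\lambda(h,k_1)\lambda'(k_1^{-1},l)$ whenever $(h,k_1)\in S_C$ and $(k_1^{-1},l)\in S_{C'}$. Such a pair $(h,l)$ fixes $t_k$, so the condition makes sense.

\begin{proposition}\label{prop:constants}
Keep the notation above.
\begin{enumerate}
\item If $(\chi,\rho)\in E_\theta$, $(\rho,\tau)\in E_{\theta'}$ and $\xi=(\chi,\tau)\in E_{\theta''}$ with $\theta''\in\Theta_{ed}$, then
\[
c(\chi,\rho,\tau)=\frac1{|K|}\sum_{k\in K}\rho(k)^{-1}\xi(q_k)\,c_k(\theta,\theta';\theta'').
\]
\item Let $k$ run over a transversal of $K/K_1K_2$. The graded bimodule maps $\At_\theta\otimes_{RK}\At_{\theta'}\to M_{ed}$ correspond bijectively, through \eqref{eq:constants}, to the families of scalars $c_k(\theta,\theta';\theta'')$ that vanish unless $\theta''$ is admissible for $k$.
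\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:fourier}, $w_{\chi\rho}w_{\rho\tau}=|K|^{-1}\sum_k\rho(k)^{-1}\be_\xi\,\mu_{efd}(z_k)$. Substitute \eqref{eq:constants}. By \eqref{eq:basis} only the terms of type $\theta''$ survive, and $\be_\xi q_km_{\theta''}=\xi(q_k)w_{\chi\tau}$.

(ii) Tensoring the presentations of $\At_\theta$ and $\At_{\theta'}$ presents the $(RH,RL)$-bimodule $\At_\theta\otimes_{RK}\At_{\theta'}$ by the generators $z_k$ ($k\in K$) and the relations
\[
h\,z_{k_1kk_2}\,l=\lambda(s)\lambda'(s')\,z_k\qquad\bigl(s=(h,k_1)\in S_C,\ s'=(k_2,l)\in S_{C'}\bigr).
\]
Let $(s,s')\in S_C\times S_{C'}$ act on $K$ by $k\mapsto k_1kk_2$, and on $M_{ed}$ by $n\mapsto\lambda(s)\lambda'(s')h^{-1}nl^{-1}$. The latter map takes degree $t_k$ to degree $t_{k_1kk_2}$. A graded bimodule map is thus the same as an equivariant function $k\mapsto n_k\in M_{ed}^{t_k}$. Such a function amounts to a choice, at one point $k$ of each orbit $kK_1K_2$, of an element $n_k$ fixed by the stabilizer $U=\{(s,s')\mid k_1k_2=1\}$.

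Now $U$ acts on the basis vector $q_km_{\theta''}$ through a character $\nu$, which is trivial exactly when $\theta''$ is admissible for $k$. In that case every multiple of the vector is fixed. Otherwise, apply Lemma~\ref{lem:characters} to $U\le H\times K\times K\times L$. The trivial character vanishes on $p_\nu$, so the values of $\nu$ sum to zero. As $|U|$ is a unit, no nonzero multiple of the vector is fixed.
\end{proof}

\section*{Acknowledgments}

Several individual steps are borrowed. Identity \eqref{eq:integral} at a minimal point, and the use of $c_hc_1=c_h^2$ to produce a homogeneous idempotent, come from the proof of \cite[Theorem~4.2]{HS}; related arguments for triangularizable algebras appear in \cite{SY}. The conjugating unit in Lemma~\ref{lem:frame} is classical and is also used in \cite{HS}. Evaluating a character on an averaging idempotent, as in Lemma~\ref{lem:characters}, is how \cite[Section~2]{HS2} proves the orthogonality relations. The term $\star$-set originates in \cite{MS}, and the proof of Theorem~\ref{thm:peirce}(iii) adapts arguments of \cite{SSY} and \cite[Section~5]{HS}.

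Lemma~\ref{lem:reciprocity} is a form of Frobenius reciprocity. As an abstract isomorphism it is \cite[Proposition~7.18]{HS}, where it is deduced from the classification of all graded bimodules. Over a field, the description of such bimodules by double cosets and stabilizers can already be found in \cite{Ostrik}. The proofs of Theorem~\ref{thm:main}(ii) and Proposition~\ref{prop:constants}(i) follow \cite[Section~9]{HS}; for the role of poset cohomology see also \cite{IK}.

\begin{thebibliography}{99}

\bibitem{DSY} H.~S. Dos Santos and F.~Y. Yasumura, \emph{Group gradings on finite-dimensional incidence algebras. II}, Linear Algebra Appl. \textbf{726} (2025), 273--290.

\bibitem{HS} F. de Mattos Chafik Hindi and W. Sch\"utzer, \emph{A classification of group gradings on incidence algebras over commutative rings}, arXiv:2609.21184 (2026).

\bibitem{HS2} F. de Mattos Chafik Hindi and W. Sch\"utzer, \emph{Graded bimodules over split group algebras: stabilizers and Peirce decompositions}, arXiv:2610.06072 (2026).

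\bibitem{IK} M.~C. Iovanov and G.~D. Koffi, \emph{On incidence algebras and their representations}, arXiv:1702.03356.

\bibitem{MS} L. Miller and E. Spiegel, \emph{Group gradings in incidence algebras}, Comm. Algebra \textbf{38} (2010), 953--963.

\bibitem{Ostrik} V. Ostrik, \emph{Module categories over the Drinfeld double of a finite group}, arXiv:math/0202130.

\bibitem{Rota} G.-C. Rota, \emph{On the foundations of combinatorial theory I. Theory of M\"obius functions}, Z. Wahrscheinlichkeitstheorie Verw. Gebiete \textbf{2} (1964), 340--368.

\bibitem{SSY} E.~A. Santulo Jr., J.~P. Souza and F.~Y. Yasumura, \emph{Group gradings on finite dimensional incidence algebras}, J. Algebra \textbf{544} (2020), 302--328.

\bibitem{SY} W. Sch\"utzer and F.~Y. Yasumura, \emph{Group gradings on triangularizable algebras}, arXiv:2301.00868.

\bibitem{VZ} A. Valenti and M.~V. Zaicev, \emph{Group gradings on upper triangular matrices}, Arch. Math. \textbf{89} (2007), 33--40.

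\end{thebibliography}

\end{document}
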